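# Cedó's monoid ring is a semifir: a counterexample to Dicks' conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dicks conjectured that if a monoid ring over a division ring is a semifir, then the monoid is a direct limit of free products of free groups and free monoids. In 1989 Cedó constructed a possible counterexample, and Bergman later proved that its monoid rings are semifirs in a graded sense. We prove that they are semifirs, so the conjecture is false, and we obtain continuum many counterexamples. We also construct a monoid with free universal group whose monoid rings are 2-firs but not semifirs. This answers a question of Bergman and shows that the known necessary conditions for the semifir property are not sufficient.

## 1. Introduction

Throughout, $D$ is an arbitrary division ring and $DM$ is the monoid ring of a monoid $M$. A ring is an *$n$-fir* if every right ideal generated by at most $n$ elements is free of unique rank. It is a *semifir* if it is an $n$-fir for all $n$. For $DM$, uniqueness of rank is automatic, because $DM$ maps onto $D$.

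In an $n$-fir, every relation $uv=0$ between a row and a column of length at most $n$ can be *trivialized*. This means that there is an invertible matrix $T$ such that, for each $i$, the $i$th entry of $uT$ or of $T^{-1}v$ is zero [Co, Theorem 2.3.1].

### Previous results

If $M$ is a direct limit of free products of free groups and free monoids, then $DM$ is a semifir, by work of Cohn (see [Co] and [B, §1]). Dicks conjectured the converse [DS, paragraph before Theorem 4.4]. The following necessary conditions are known; see [B, §2].

- **Menal.** If $DM$ is a 2-fir, then $M$ is *rigid*: it is cancellative, and $aM\cap bM\ne\emptyset$ implies $a\in bM$ or $b\in aM$. Moreover, $a=cad$ with $a$ a nonunit implies $c=d=1$.
- **Cedó** [Ce]. If $DM$ is a 2-fir and $ab=cad$ with $c\neq1$, then $a$ left divides a power of $c$. The dual statement also holds.
- **Dicks and Schofield** [DS]. If $DM$ is a semifir, then $M$ embeds in its universal group, and that group is locally free.

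In the free group on $x,y$, put $z=x^{-1}y^{-1}xy$, and let $\sigma$ be the automorphism $x\mapsto yx$, $y\mapsto yxy$. Consider the submonoids
$$M_{(0)}=\bigcup_{n\ge0}\sigma^{-n}\langle x,y,z\rangle_{\rm mon},\qquad M_{(1)}=\bigcup_{n\ge0}\sigma^{-n}\langle x,y,z,z^{-1}\rangle_{\rm mon}.$$
The first is due to Cedó [Ce] and the second to Bergman [B]. Both satisfy all the conditions above, and neither has the form predicted by Dicks.

The best previous result on their monoid rings is Bergman's theorem [B, Lemma 18, Proposition 19]. It says that *homogeneous* relations can be homogeneously trivialized, for the grading by $\mathbb Z^2$ and for every nontrivial $\mathbb Z$-grading induced by it. Whether these rings are semifirs was left open.

Bergman also asked whether a monoid ring that is a 2-fir must be a semifir [B, Question 2]. The group algebras of hyperbolic groups studied by Avramidi [A] and Avramidi–Delzant [AD] show that it need not be. Those groups are not locally free, so they do not settle [B, Question 3], which asks the same question for monoids satisfying the Dicks–Schofield conditions.

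### New results

**Theorem A.** *For every division ring $D$, the rings $DM_{(0)}$ and $DM_{(1)}$ are semifirs. Hence Dicks' conjecture is false. There are $2^{\aleph_0}$ pairwise non-isomorphic counterexamples, each a submonoid of the free group of rank $2$ with no nontrivial units.*

**Theorem B.** *There is a monoid $M$ with no nontrivial units, embedded in its universal group, such that this group is free of rank $4$ and, for every division ring $D$, the ring $DM$ is a $2$-fir but not a $5$-fir.*

Theorem B answers [B, Question 3] negatively. Together, the theorems show that the known sufficient condition for $DM$ to be a semifir is not necessary, and that the known necessary conditions are not sufficient.

Bergman's method reduces leading terms, and for inhomogeneous relations there is no evident reason for it to terminate. We instead lift a relation to a free monoid ring (with some generators inverted) and apply Lewin's Schreier technique [L]. This converts the relation into a pair of matrix pencils over $D$, which we reduce by induction on their size. Sections 2–4 prove Theorem A, and Sections 5–6 prove Theorem B.

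## 2. A family of monoids

The following construction generalizes those of [Ce] and [B, §§3–4]. Fix these data:

- a free group $H$ with finite basis $Z$;
- a submonoid $N\subseteq H$ generated by $Z$ and the inverses of some, possibly none, of its members;
- an element $w\in N$;
- a sequence $\omega=(\omega_0,\omega_1,\dots)$ in two symbols $\lambda,\rho$, each occurring infinitely often.

Let $P_n$ be the free product of $N$ with the free monoid on $x_n,y_n$. Embed $P_n$ in $P_{n+1}$ by fixing $N$ and setting
$$
\begin{aligned}
x_n&=y_{n+1}x_{n+1}, & y_n&=y_{n+1} &&\text{if }\omega_n=\lambda,\\
x_n&=x_{n+1}, & y_n&=x_{n+1}y_{n+1} &&\text{if }\omega_n=\rho .
\end{aligned}\tag{1}
$$
These maps are restrictions of isomorphisms of free groups. Put $q_n=y_n$ if $\omega_n=\lambda$ and $q_n=x_n$ if $\omega_n=\rho$. Then
$$x_ny_n=q_n\,x_{n+1}y_{n+1},\qquad y_nx_n=q_n\,y_{n+1}x_{n+1}.\tag{2}$$
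Consequently the group
$$G=\langle H,x_n,y_n\mid x_ny_n=y_nx_nw\rangle$$
does not depend on $n$. Define $M_\omega(N,w)\subseteq G$ to be the union of the images of the $P_n$.

**Lemma 1.** *The image of $P_n$ in $G$ is the quotient of $P_n$ by the single relation $x_ny_n=y_nx_nw$. Hence $G$ is the universal group of $M_\omega(N,w)$.*

*Proof.* Drop the subscript $n$. The group $G$ is the HNN extension of $K=H*\langle x\rangle$ with stable letter $y$ and relation $y^{-1}xy=xw$. Using $xy=y(xw)$, and working from left to right, we can rewrite any element of $P_n$ as $k_0yk_1\cdots yk_l$, where the $k_i$ are reduced words not involving $y$ and none of $k_0,\dots,k_{l-1}$ ends in $x$.

The reduced words not ending in $x^{\pm1}$ form a transversal for $K/\langle x\rangle$. By the normal form theorem for HNN extensions, distinct expressions of this form are distinct in $G$. The last assertion follows on passing to the direct limit. ∎

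We shall use a homomorphism $\delta:G\to\mathbb R$ satisfying
$$\delta(H)=0,\qquad \delta(x_n)>0,\quad\delta(y_n)>0\quad\text{for all }n.\tag{3}$$
To construct it, consider the homomorphisms that vanish on $H$, satisfy $\delta(x_0)+\delta(y_0)=1$, and are nonnegative on $x_n$ and $y_n$. They form a nonempty compact set, decreasing with $n$. Take $\delta$ in the intersection. If $\delta(x_n)=0$, then $\delta(y_n)>0$, which forces $\omega_n=\rho$ and $\delta(x_{n+1})=0$. Then $\omega$ would be eventually constant. The case $\delta(y_n)=0$ is excluded in the same way.

In particular, $x_n$ and $y_n$ are nonunits, and the elements of $M_\omega(N,w)$ with $\delta=0$ are exactly those of $N$.

**Theorem 2.** *If $z\in Z$, then $DM_\omega(N,z)$ is a semifir.*

*Proof of Theorem A from Theorem 2.* Take $Z=\{z\}$, so that $G$ is free on $x=x_0$ and $y=y_0$. For $\omega=(\rho,\lambda,\rho,\lambda,\dots)$ we have $x_{2n}=\sigma^{-n}(x)$ and $y_{2n}=\sigma^{-n}(y)$. The two choices of $N$ therefore give $M_{(0)}$ and $M_{(1)}$.

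By [B, Corollary 7], in a direct limit of free products of free groups and free monoids, an equation $ab=bag$ with $a,b$ not both units forces $g=1$. The equation $xy=yxz$ shows that no $M_\omega(N,z)$ is such a limit.

Now let $N$ be the free monoid on $z$, and write $M_\omega=M_\omega(N,z)$. This monoid has no nontrivial units. Suppose $\omega$ and $\omega'$ first differ at $n$, with $\omega_n=\lambda$. Then $y_n^{-1}x_n$ is a nonunit of $M_\omega$ whose inverse lies in $M_{\omega'}$. So we obtain $2^{\aleph_0}$ distinct submonoids of $G$. By Lemma 1, an isomorphism between two of them extends to an automorphism of $G$. Since $\operatorname{Aut}G$ is countable, there are $2^{\aleph_0}$ isomorphism classes. ∎

## 3. Two lemmas

### Schreier bases

The first lemma is a form of Lewin's theorem [L]. We include a proof because we need the extra property (a).

Let $P$ be the free product of a free group and a free monoid, with finite set $\Sigma$ of free generators, and let $F=DP$. Fix $z\in\Sigma$. For $f\in F$, let $\nu(f)$ be the largest number of occurrences of $z^{-1}$ in a reduced word in the support of $f$, with $\nu(0)=0$. If $z$ is not invertible, as in Cedó's monoid, then $\nu$ is identically zero.

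**Lemma 3.** *Let $J\ne F$ be a right ideal and put $A=F/J$. The quotient map has a right $D$-linear section $s:A\to F$ with the following properties.*

*(a) If $f\in F$ represents $a\in A$, then $\nu(s(a))\le\nu(f)$.*

*(b) For $t\in\Sigma$, put $[a,t]=s(a)t-s(at)\in J$, and let $B_t$ be the right $D$-space $\{[a,t]:a\in A\}$. Then multiplication is an isomorphism*
$$\bigoplus_{t\in\Sigma}B_t\otimes_DF\longrightarrow J.$$

*Proof.* Well-order the reduced words first by $\nu$, then by length, then lexicographically. Let $\mathcal S$ be the set of words that are not congruent modulo $J$ to a linear combination of smaller words. Then $\mathcal S$ maps to a basis of $A$. Let $s$ be the section with image $\mathcal SD$. Every word is congruent to a combination of members of $\mathcal S$ not exceeding it, which gives (a).

If $g\ell$ is reduced, with last letter $\ell$, and $g'<g$, then the reduced form of $g'\ell$ is smaller than $g\ell$. Hence $\mathcal S$ is closed under taking prefixes. It contains $1$ because $J\neq F$.

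Let $V$ be the direct sum in (b) and $\mu:V\to J$ the multiplication map. Make $A\oplus V$ a right $F$-module by
$$(a,v)\,t=(at,\ vt+[a,t]\otimes1),$$
where the last term lies in the summand indexed by $t$. This operator is $D$-linear, and it is invertible when $t$ is, so the action is well defined. The map
$$\psi:A\oplus V\to F,\qquad (a,v)\mapsto s(a)+\mu(v),$$
is $F$-linear and sends $e=(\bar1,0)$ to $1$.

If $g$ and $gt$ both lie in $\mathcal S$, then $[\bar g,t]=0$. By induction on length, $eg=(\bar g,0)$ for all $g\in\mathcal S$. Thus $eF$ contains $A\oplus0$. It then also contains every element $(0,[a,t]\otimes1)=(a,0)t-(at,0)$. So $e$ generates $A\oplus V$, and $\psi$ is an isomorphism. Since $\psi^{-1}(J)=0\oplus V$, this proves (b). ∎

### A pair of pencils

Until the end of Section 4, let $M=M_\omega(N,z)$ with $z\in Z$, and put $R=DM$. The group $G$ is free on $x_n$, $y_n$ and $Z\setminus\{z\}$. By the Mal'cev–Neumann theorem, $R\subseteq DG$ embeds in a division ring.

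**Lemma 4.** *Suppose $\omega_n=\lambda$, and write $x=x_n$, $y=y_n$. Consider a finite block matrix*
$$\Phi=\begin{pmatrix}\alpha-\beta\,xz\\ \gamma\,y-\varepsilon\,z\\ \zeta\end{pmatrix},$$
*where $\alpha,\beta,\gamma,\varepsilon,\zeta$ are matrices over $D$ with $d$ columns. Blocks may be empty. Assume that*
$$\ker\alpha\cap\ker\zeta=0\quad\text{in the column space }D^d.\tag{4}$$
*Then the right $R$-module $\operatorname{coker}\Phi$ has the form $R^l\oplus E'$ with $\operatorname{Hom}_R(E',R)=0$.*

*Proof.* Put $X=xz$ and $Y=z^{-1}y$. We need two facts about these elements. First, since $\omega_n=\lambda$,
$$X=y_{n+1}x_{n+1}z=x_{n+1}y,\qquad\text{so}\qquad X\in My\cap Mz.\tag{5}$$
Second, $X=(xy)^{-1}x(xy)$ and $Y=(xy)^{-1}y(xy)$, so $X$ and $Y$ freely generate a free subgroup of $G$.

We induct on the number of rows. Invertible column operations over $D$, and invertible row operations over $D$ within a block, preserve the hypotheses.

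*Case 1: some row has all its entries in $D$.* If the row is zero, it splits off a free summand of the cokernel, and we delete it. Otherwise it is a nonzero row of $\alpha$ or of $\zeta$. Column operations over $D$ turn it into $(1,0,\dots,0)$. Row operations over $R$ then clear the rest of the first column without changing the other columns.

Deleting this row and the first column does not change the cokernel, and the smaller matrix has the required form. It also satisfies (4): if a column $\xi$ is killed by the new $\alpha$ and $\zeta$, then $\binom0\xi$ is killed by the old ones. Induction applies.

We may now assume that the third block is empty, so $\alpha$ is injective.

*Case 2: the rows of $\beta$ are left linearly dependent over $D$.* A row operation in the first block leads to Case 1.

We may now assume that the first block has both at least and at most $d$ rows, and that $\alpha$ and $\beta$ are invertible.

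*Case 3: the rows of $\gamma$, or those of $\varepsilon$, are left linearly dependent.* A row operation in the second block produces a row $\kappa z$ or $\kappa y$, with $\kappa$ a row over $D$. If $\kappa=0$, we are in Case 1. Otherwise, since $\beta$ is invertible, a row operation in the first block produces a row $\kappa'-\kappa X$. By (5), adding a left multiple of $\kappa z$ or $\kappa y$ changes this row to $\kappa'$. This last operation alters only $\beta$, so (4) still holds, and we are in Case 1.

*Case 4: each of $\alpha,\beta,\gamma,\varepsilon$ has left linearly independent rows.* We show that $\operatorname{Hom}_R(\operatorname{coker}\Phi,R)=0$, that is, that $u\Phi\neq0$ for every nonzero row $u$ over $R$. Write $u=(\sum_g\eta_g\,g,\ \sum_g\theta_g\,g)$, with $\eta_g$ and $\theta_g$ rows over $D$. Then
$$u\Phi=\sum_g\bigl(\eta_g\alpha\;g-\eta_g\beta\;gX\bigr)+\sum_g\bigl(\theta_g\gamma\;gzY-\theta_g\varepsilon\;gz\bigr).$$
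Join $g$ to $gX$ whenever $\eta_g\ne0$, and join $gz$ to $gzY$ whenever $\theta_g\neq0$. Since $X$ and $Y$ are free generators, these edges form a finite nonempty forest with vertices in $G$. At a vertex of valency one, the coefficient of $u\Phi$ is a single term $\eta_g\alpha$, $-\eta_g\beta$, $\theta_g\gamma$ or $-\theta_g\varepsilon$. This term is nonzero. ∎

## 4. Proof of Theorem 2

Suppose $\sum_{i=1}^ku_iv_i=0$ in $R$, with the $v_i$ not all zero. We show that $I=\sum u_iR$ is generated by fewer than $k$ elements. This suffices, because a generating set of least size for a finitely generated right ideal is then a basis.

If $I=R$, then $k\ge2$ since $R$ is a domain, and we are done. So assume $I\ne R$.

**Step 1: lifting the relation.** Put
$$F_n=DP_n,\qquad r_n=x_ny_n-y_nx_nz\in F_n,\qquad p_n=q_0q_1\cdots q_{n-1}\in P_n .$$
By (2), the following identities hold in $F_n$:
$$r_0=p_nr_n,\qquad y_0x_0=p_ny_nx_n.\tag{6}$$
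After discarding an initial segment of $\omega$, we may assume that the $u_i$ and $v_i$ have preimages $\tilde u_i,\tilde v_i\in F_0$. By Lemma 1, the kernel of $F_0\to R$ is the ideal generated by $r_0$. So there is a finite-dimensional right $D$-subspace $W\subseteq F_0$ with
$$\sum_i\tilde u_i\tilde v_i\in Wr_0F_0.\tag{7}$$
Let
$$J_n=\sum_i\tilde u_iF_n+Wr_0F_n.$$
This is a finitely generated right ideal of $F_n$. It is proper, because its image in $R$ lies in $I$.

**Step 2: choosing $n$.** For $n,j\ge0$, define subspaces of $W$ by
$$
\begin{aligned}
K_n&=\{f\in W: fp_n\in J_n\},\\
W_{n,j}&=\{f\in W: fy_0x_0\in h+J_n\text{ for some }h\in F_n\text{ with }\nu(h)\le j\}.
\end{aligned}
$$
The inclusions $F_n\subseteq F_{n+1}$ preserve $\nu$, so all these subspaces increase with $n$. Also $W_{n,j}=W$ for all $n$ once $j$ is at least the maximum of $\nu$ on $W$. Thus only finitely many of these chains are nonconstant, and they all stabilize from some index on. Fix $n$ beyond that index with $\omega_n=\lambda$.

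Let $m-1$ be the first index after $n$ with $\omega_{m-1}=\rho$. By (1), $x_n=q_n\cdots q_{m-1}$. Hence
$$p_m=p_nx_n,\qquad K_m=K_n,\qquad W_{m,j}=W_{n,j}\ \text{ for all } j.\tag{8}$$
Write $F,J,x,y,r$ for $F_n,J_n,x_n,y_n,r_n$, and apply Lemma 3 to $J$. The spaces $B_t$ are finite-dimensional because $J$ is finitely generated. Let $L$ be the image of $Wp_n$ in $A=F/J$. By (6),
$$axy=ayxz\qquad(a\in L).\tag{9}$$

**Step 3: if $a\in L$ and $[ax,y]=[ayx,z]=0$, then $a=0$.**

Let $a$ be the class of $fp_n$, with $f\in W$, and put $h=s(ax)$. By (8), $fp_m\in h+J$. The hypothesis and (9) give
$$hy=s(axy)=s(ayxz)=s(ayx)\,z.$$

Suppose $h\ne0$. Comparing last letters shows that $z$ must be invertible in $N$. Then $s(ayx)=hyz^{-1}$, so $\nu(s(ayx))=j+1$, where $j=\nu(h)$. Since $ayx$ is the class of $fy_0x_0$, Lemma 3(a) gives $f\notin W_{n,j}$. On the other hand,
$$fy_0x_0=fp_m\,y_mx_m\in h\,y_mx_m+J_m,$$
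so $f\in W_{m,j}$. This contradicts (8).

Hence $h=0$. Then $f\in K_m=K_n$, so $a=0$.

**Step 4: a module mapping onto $I$.** Let $E$ be the quotient of $J\otimes_FR$ by the submodule generated by the elements $fr_0\otimes1$ with $f\in W$. By the definition of $J$, the images $e_i$ of $\tilde u_i\otimes1$ generate $E$. By (7), $\sum e_iv_i=0$. Multiplication induces a surjection $E\to I$ with $e_i\mapsto u_i$.

We now compute a presentation of $E$. By Lemma 3(b),
$$J\otimes_FR=\bigoplus_tB_t\otimes_DR.$$
Let $f\in W$, and let $a\in L$ be the class of $fp_n$. Since $fp_n-s(a)\in J$ and $r$ maps to zero in $R$, we have $fr_0\otimes1=s(a)r\otimes1$. Furthermore,
$$
\begin{aligned}
s(a)\,xy&=[a,x]\,y+[ax,y]+s(axy),\\
s(a)\,yxz&=[a,y]\,xz+[ay,x]\,z+[ayx,z]+s(ayxz).
\end{aligned}
$$
Subtracting and using (9), we obtain
$$
fr_0\otimes1=\bigl([ax,y]\otimes1-[a,y]\otimes xz\bigr)+\bigl([a,x]\otimes y-[ay,x]\otimes z\bigr)-[ayx,z]\otimes1 .
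$$
The three terms lie in $B_y\otimes R$, $B_x\otimes R$ and $B_z\otimes R$ respectively.

Choose $D$-bases of $L$ and of the $B_t$. Then $E$ is the direct sum of a free module of finite rank, coming from the remaining $B_t$, and the cokernel of a matrix $\Phi$ as in Lemma 4. Here $\alpha$ represents $a\mapsto[ax,y]$ and $\zeta$ represents $a\mapsto-[ayx,z]$. Step 3 is exactly condition (4). Therefore
$$E\cong R^l\oplus E',\qquad \operatorname{Hom}_R(E',R)=0.$$

**Step 5: counting generators.** The surjection $E\to I$ kills $E'$, so $I$ is generated by $l$ elements. The composite $R^k\to E\to R^l$ is surjective and kills the nonzero column $(v_i)$. Extending scalars to a division ring containing $R$ gives $l<k$.

This proves Theorem 2, and hence Theorem A. ∎

## 5. A family of 2-firs

Let $H^+$ be the free monoid on $Z$. Suppose that $w\in H^+$ belongs to some basis of $H$, not necessarily to $Z$. From now on, put
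$$M=M_\omega(H,w),\qquad M^+=M_\omega(H^+,w),\qquad S=DM,\qquad R=DM^+\subseteq S.$$
Theorem 2, applied with a basis of $H$ containing $w$, shows that $S$ is a semifir. By Menal's theorem, $M$ is rigid. Together with (3), this gives
$$pq=p'q'\text{ in }M\ \text{ and }\ \delta(p)=\delta(p')\quad\Longrightarrow\quad p'\in pH.\tag{10}$$

**Proposition 5.** *The ring $R$ is a $2$-fir.*

We prove this by descending two-term relations from $S$ to $R$.

### Labels

Put $y_n'=y_nw^{-1}$. The defining relation becomes $x_ny_n'=y_n'wx_n$. The nontrivial substitutions in (1) become $x_n=y'_{n+1}wx_{n+1}$ and $y_n'=x_{n+1}y'_{n+1}$.

If $m-1\geq n$ is least with $\omega_{m-1}=\rho$, then $y_n'=x_my_m'=y_mx_m$. Hence $M^+$ is generated by $H^+$ and all the $x_n$ and $y_n'$.

Every $g\in M$ has, for some $n$, an expression
$$g=h_0e_1h_1\cdots e_kh_k,\qquad h_i\in H,\quad e_i\in\{x_n,y_n'\}.\tag{11}$$
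Call $h_i$ the *label at position* $\delta(e_1\cdots e_i)$. A *defect* is a label outside $H^+$, recorded together with its position.

Applying the relation or a substitution only inserts or deletes interior labels equal to $1$ or $w$. All other labels keep their values and positions. By Lemma 1, the defects, the initial label $\iota(g)=h_0$ and the final label $\tau(g)=h_k$ therefore depend only on $g$. Two facts follow at once.

- An element of $M$ lies in $M^+$ if and only if it has no defects.
- The defects of $pq$ are the non-final defects of $p$, the non-initial defects of $q$ shifted by $\delta(p)$, and the *junction label* $\tau(p)\iota(q)$ if this is not in $H^+$.

**Lemma 6.** *The monoid $M^+$ is rigid.*

*Proof.* Let $pq=p'q'$ in $M^+$. Since $M$ is rigid, we may assume $p'=pk$ and $q=kq'$ with $k\in M$.

If $\delta(k)>0$, any defect of $k$ is non-initial or non-final, so it gives a defect of $p'$ or of $q$. Hence $k\in M^+$.

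If $\delta(k)=0$, then $\tau(p)\iota(q)=\tau(p')\iota(q')$ in the free monoid $H^+$. So $k=\tau(p)^{-1}\tau(p')$ or its inverse lies in $H^+$. ∎

### A Gauss lemma

The support of a row or column means the union of the supports of its entries. The next proof adapts the familiar extremal argument for unique products in groups acting on trees; compare [Bo].

**Lemma 7.** *Let $f$ be a nonzero column and $g$ a nonzero row over $S$, such that $fg$ has entries in $R$. Then:*

*(a) $pq\in M^+$ for all $p\in\operatorname{supp}f$ and $q\in\operatorname{supp}g$;*

*(b) for some $h\in H$, both $fh$ and $h^{-1}g$ have entries in $R$.*

*Proof.* We first record a fact about $H$.

$(*)$ If $h,h',k\in H$ and $k\ne1$, then for one choice of sign the reduced word of $hk^{\pm1}h'$ has a nonempty subword whose deletion leaves a word representing $hh'$.

To see this, let $\xi$ and $\eta$ be the projections of $h^{-1}$ and $h'$ to the axis of $k$ in the Cayley tree of $H$ with respect to $Z$. Choose the sign so that $\eta$ lies on the segment from $\xi$ to $k^{\pm1}\eta$. The geodesic from $h^{-1}$ to $k^{\pm1}h'$ passes through $\xi$, $\eta$ and $k^{\pm1}\eta$ in that order. Delete the part between the last two points.

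(a) We may assume $f,g\in S$. Call $(p,q)\in\operatorname{supp}f\times\operatorname{supp}g$ *bad* if $pq\notin M^+$. Suppose a bad pair exists. Choose one that maximizes first $\delta(pq)$ and then the word length of $\tau(p)\iota(q)$. Since $pq$ does not occur in $fg$, there is another pair $(p',q')$ with $p'q'=pq$.

Suppose $\delta(p)<\delta(p')$. A defect of $pq=p'q'$ has position less than $\delta(p')$ or greater than $\delta(p)$. It therefore comes from a non-final defect of $p'$ or a non-initial defect of $q$. So $(p',q)$ is bad and $\delta(p'q)>\delta(pq)$, a contradiction. The case $\delta(p)>\delta(p')$ is symmetric.

By (10), then, $p'=pk$ and $q'=k^{-1}q$ with $1\neq k\in H$. The products $p'q$ and $pq'$ have the same value of $\delta$ as $pq$, and the same defects away from the junction. Their junction labels are $\tau(p)k^{\pm1}\iota(q)$. By $(*)$, one of these labels is longer than $\tau(p)\iota(q)$, and lies outside $H^+$ if $\tau(p)\iota(q)$ does. The corresponding pair is bad, contradicting maximality.

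(b) In the Cayley tree, let $T_1$ be the subtree spanned by the vertices $\tau(p)^{-1}$ with $p\in\operatorname{supp}f$. Let $T_2$ be the subtree spanned by the vertices $\iota(q)$ with $q\in\operatorname{supp}g$. By (a), every geodesic from a vertex $\tau(p)^{-1}$ to a vertex $\iota(q)$ spells a positive word.

An edge common to $T_1$ and $T_2$ would be crossed by such geodesics in both directions, so there is no common edge. The vertex $h$ of $T_1$ nearest to $T_2$ therefore lies on all these geodesics. Thus $\tau(p)h$ and $h^{-1}\iota(q)$ lie in $H^+$. By (a), $p$ has no non-final defects and $q$ has no non-initial defects. So $ph$ and $h^{-1}q$ lie in $M^+$. ∎

### The module $S/R$

Since $M^+$ has no nontrivial units, taking the *constant term* (the coefficient of $1$) is a ring homomorphism $R\to D$.

Let $\mathcal T$ be the class of right $R$-modules having a finite filtration whose factors are of the form $R/tR$ with $t\in Z$. Such modules are finitely generated. Part (b) below is an instance of Ringel's simplification argument [R].

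**Lemma 8.**

*(a) An element of $R$ with nonzero constant term acts injectively on every module in $\mathcal T$.*

*(b) The cokernel of a homomorphism between modules in $\mathcal T$ lies in $\mathcal T$.*

*(c) Every finite subset of $S/R$ is contained in a submodule belonging to $\mathcal T$.*

*Proof.* For $t\in Z$, write $R=D\oplus\mathfrak a_t\oplus tR$, where $\mathfrak a_t$ is spanned by the elements of $M^+$ outside $\{1\}\cup tM^+$. The only left divisors of $t$ in $M^+$ are $1$ and $t$. By Lemma 6, $\mathfrak a_t$ is therefore a right ideal.

(a) It suffices to treat $R/tR$. Suppose $(\kappa+g)f\in tR$, where $\kappa\in D$, $g\in\mathfrak a_t$ and $f$ has nonzero constant term. Comparing constant terms gives $\kappa=0$. Then $gf\in\mathfrak a_t\cap tR=0$, so $g=0$.

(b) A homomorphism $R/t'R\to R/tR$ sends $1$ to some $\kappa+g$ as above, with $\kappa t'+gt'\in tR$. The element $gt'$ lies in $\mathfrak a_t$, and its support does not contain $t'$. So $g=0$, and either $\kappa=0$ or $t=t'$. The homomorphism is thus zero or an isomorphism.

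Now let $\varphi:U'\to U$ be a homomorphism between modules in $\mathcal T$. By induction on the length of a filtration of $U'$, we may assume $U'=R/t'R$ and $\varphi\ne0$. Let $U_i$ be the first term of a filtration of $U$ that contains $\varphi(U')$. Then $U'\to U_i/U_{i-1}$ is an isomorphism. Hence $U_i=U_{i-1}\oplus\varphi(U')$, and $U/\varphi(U')\in\mathcal T$.

(c) For $g\in M$, let $\operatorname{neg}(g)$ be the total number of inverse letters in the reduced words of its defects. Right multiplication by $M^+$ does not increase this number. So the span $S_j$ of $\{g:\operatorname{neg}(g)\le j\}$ is a right $R$-submodule of $S$, and $S_0=R$.

Call $g$ a *root* if $\tau(g)$ ends in an inverse letter $t_g^{-1}$. For a root $g$ and $p\in M^+$, we have $\operatorname{neg}(gp)=\operatorname{neg}(g)$ exactly when $\iota(p)$ does not begin with $t_g$, that is, when $p\notin t_gM^+$.

Every element of $M\setminus M^+$ factors uniquely as $gp$, with $g$ a root and $p\in M^+\setminus t_gM^+$. For existence, cut (11) just after the last inverse letter of the last defect. For uniqueness, that defect determines $\delta(g)$ and $\tau(g)$, and these determine $g$ by (10). Consequently, for $j\geq1$,
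$$S_j/S_{j-1}\cong\bigoplus_{g\text{ a root},\ \operatorname{neg}(g)=j}R/t_gR.\tag{12}$$

Induct on $j$. A finite subset of $S_j/R$ is contained in $U+\sum_{i}\bar g_iR$, for finitely many distinct roots $g_i$ with $\operatorname{neg}(g_i)=j$ and some $U\subseteq S_{j-1}/R$ in $\mathcal T$. We may choose $U$ to contain every $\bar g_it_{g_i}$. By (12), the quotient $(U+\sum_i\bar g_iR)/U$ is then $\bigoplus_iR/t_{g_i}R$. ∎

### Proof of Proposition 5

Let $uv=0$, where $u$ is a nonzero row and $v$ is a nonzero column of length $2$ over $R$. Since $R$ is a domain, it suffices to show that the right ideal $uR^2$ is principal.

Trivialize the relation over $S$. We obtain $T\in GL_2(S)$ with $uT=(*,0)$ and $T^{-1}v=(0,*)^{\mathsf T}$. Let $u^0$ be the first row of $T^{-1}$ and $v^0$ the second column of $T$. Then:

- $u^0S^2=S$;
- the columns over $S$ killed by $u^0$ are those in $v^0S$, and $v$ is one of them;
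- the rows over $S$ that kill $v$ are those in $Su^0$.

These properties persist when $u^0$ is multiplied on the left, or $v^0$ on the right, by an element of $H$. By Lemma 7(b), we may assume that $v^0$ has entries in $R$.

Choose $p\in\operatorname{supp}u$ with $pM^+$ maximal. Write $u=pu'+u''$ over $R$, with $\operatorname{supp}u''$ disjoint from $pM^+$. By Lemma 6, the support of $u''v$ is also disjoint from $pM^+$. So $u'v=0$, and $u'=d'u^0$ for some $d'\in S$.

By Lemma 7(b), we may assume that $d'$ and $u^0$ are over $R$. Since $1\in\operatorname{supp}u'$, some entry $f$ of $u^0$, say the first, has nonzero constant term. Write $u=du^0$ with $d\in S$. Since $1\in\operatorname{supp}u^0$, Lemma 7(a) gives $d\in R$.

Choose $\xi\in S^2$ with $u^0\xi=1$. Then $u^0$ kills $\xi f-(1,0)^{\mathsf T}$, so this column equals $v^0g$ for some $g\in S$. By Lemma 8(c), there are submodules $U'\subseteq S/R$ and $U\subseteq(S/R)^2$, both in $\mathcal T$, with
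$$\bar g\in U',\qquad \bar\xi\in U,\qquad v^0U'\subseteq U.$$
By Lemma 8(b), $U/v^0U'\in\mathcal T$. The image of $\xi$ in this module is killed by $f$, so it is zero by Lemma 8(a). Thus $\xi\in R^2+v^0S$. Applying $u^0$ gives $1\in u^0R^2$, and therefore $uR^2=dR$. ∎

## 6. Proof of Theorem B

In Section 5, take any $\omega$ and put
$$Z=\{a,b,c\},\qquad w=(bca)^2c^2b.$$
The elements $w$, $bca$, $c$ form a basis of $H$. Hence $G$ is free on $x=x_0$, $y=y_0$, $bca$ and $c$. By Lemma 1 it is the universal group of $M^+$. By Proposition 5, $R=DM^+$ is a 2-fir. It remains to give a five-term relation that cannot be trivialized.

For $t\in Z$, let $w_t$ be the Fox derivative of $w$: the sum, over all occurrences of $t$ in $w$, of the prefix preceding that occurrence. Then $w-1=\sum_tw_t(t-1)$. Since $xy=yxw$, we also have
$$(x-1)(y-w)+(y-1)(1-xw)=w-1.$$
So $uv=0$, where
$$u=(x-1,\ y-1,\ w_a,\ w_b,\ w_c),\qquad v=(y-w,\ 1-xw,\ 1-a,\ 1-b,\ 1-c)^{\mathsf T}.$$

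Suppose $T\in GL_5(R)$ trivializes this relation. The entries of $v$ generate the augmentation ideal of $DG$ as a left ideal. That ideal is free of rank $4$, so $T^{-1}v$ has at least four nonzero entries. Hence $uT$ has at most one nonzero entry, and $uR^5=dR$ for some $d\in R$.

The domain $R$ is graded by $\delta$, in nonnegative degrees. Since $w-1\in dR$ is nonzero of degree $0$, comparing top degrees shows that $d$ has degree $0$. Taking components of degree $0$ in $x-1\in dR$ then gives $1\in dR$. Thus
$$uR^5=R.\tag{13}$$

We contradict (13) with an explicit module. Let the generators act on the right on row vectors in $D^2$ by
$$
a\mapsto\begin{pmatrix}0&0\\0&-1\end{pmatrix},\quad
b\mapsto\begin{pmatrix}0&1\\-1&-1\end{pmatrix},\quad
c\mapsto\begin{pmatrix}0&0\\-1&-1\end{pmatrix},\quad
x_n,y_n\mapsto\pi=\begin{pmatrix}1&0\\0&0\end{pmatrix}.
$$
Starting from $e=(1,0)$ and reading $w=bcabcaccb$ gives
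$$
\begin{aligned}
(1,0)&\xrightarrow{b}(0,1)\xrightarrow{c}(-1,-1)\xrightarrow{a}(0,1)\xrightarrow{b}(-1,-1)\xrightarrow{c}(1,1)\\
&\xrightarrow{a}(0,-1)\xrightarrow{c}(1,1)\xrightarrow{c}(-1,-1)\xrightarrow{b}(1,0).
\end{aligned}
$$
Thus $ew=e$, so $\pi w=\pi=\pi^2$. The assignment therefore respects the substitutions (1) and the relations $x_ny_n=y_nx_nw$. The matrices have integer entries, so they commute with the scalars. By Lemma 1, $D^2$ is a right $R$-module.

For each of $a$, $b$ and $c$, the vectors at the tails of the arrows carrying that letter sum to zero. This says that $ew_a=ew_b=ew_c=0$. Also $e(x-1)=e(y-1)=0$. So $uR^5$ annihilates $e\neq0$, contradicting (13). Hence $R$ is not a 5-fir. ∎
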